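\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}{Question}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\td}{td}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}

\title{\bf A grid theorem for gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gonality of a graph is a chip-firing parameter that comes from the divisor theory of Baker and Norine. Hendrey showed that it is neither minor-monotone nor bounded in terms of treewidth. We prove that gonality nevertheless has a grid theorem: every connected graph of large gonality contains one of three kinds of subgraph, each of treewidth 2 and each of large gonality. This characterises the subgraph-closed classes of bounded gonality. We also show that in every minor-closed class the maximum gonality of an $n$-vertex graph is bounded, polynomial, almost linear or linear, and that five explicit families of graphs decide which case occurs.
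\end{abstract}

\section{Introduction}\label{intro}

Baker and Norine \cite{BN} proved a Riemann--Roch theorem for finite graphs, and their theory assigns to each connected graph $G$ a \emph{gonality} $\gon(G)$. Van Dobben de Bruyn and Gijswijt \cite{DG} showed that $\gon(G)$ is at least the treewidth $\tw(G)$. Norine \cite{Norine} asked whether gonality belongs to graph minor theory: is it tied to treewidth, and is it monotone under minors or subgraphs? Hendrey \cite{Hendrey} answered all of these questions negatively, using fans and chains of cycles.

These examples do not tell us what makes gonality large in general. For treewidth, that is the role of the Grid Theorem of Robertson and Seymour \cite{RS}. We consider the corresponding problems for gonality.

\begin{qst}\label{q1}
Which subgraphs are unavoidable in graphs of large gonality?
\end{qst}
\begin{qst}\label{q2}
Which minor-closed classes have bounded gonality, and how fast does gonality grow in the others?
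\end{qst}

To state the answers, let $k\geq3$. A \emph{$k$-theta} is a union of $k$ internally disjoint paths, its \emph{branches}, between two vertices, its \emph{poles}. The \emph{genus} of a connected graph $G$ is $|E(G)|-|V(G)|+1$. The \emph{torsion} of $G$ between vertices $u$ and $v$ is the least common denominator of the edge currents when a unit electrical current flows from $u$ to $v$. A block \emph{lies between} $u$ and $v$ if a $u$--$v$ path uses one of its edges, and its \emph{ends} are the vertices at which the path enters and leaves it.
\begin{itemize}
\item A \emph{$k$-fan} is a subdivision of the graph $\sF_k$ formed by adding a universal vertex to a $k$-vertex path.
\item A \emph{$k$-bouquet} is a connected graph with exactly $k$ blocks other than bridges, each a $k$-theta whose only cut vertex is one of its poles.
\item A \emph{$k$-chain} is a connected graph whose blocks all lie between two fixed vertices, with exactly $k$ blocks other than bridges. Each of these $k$ blocks either is a $k$-theta whose ends are its poles, or has genus at most 2 and torsion at least $k$ between its ends.
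\end{itemize}
The following theorem, proved in Sections \ref{lower} and \ref{upper}, answers Question \ref{q1}.

\begin{thm}\label{main}
For every $k\geq 3$, every connected graph of sufficiently large gonality has a $k$-fan, a $k$-bouquet or a $k$-chain as a subgraph. Conversely, these graphs have gonality at least $\lfloor\sqrt k\rfloor$, $k$ and $k/2$ respectively.
\end{thm}

All three kinds of graph have treewidth 2, so sparse graphs of high gonality are unavoidable.

\begin{cor}\label{sparse}
For every $t$, every connected graph of sufficiently large gonality has a connected subgraph of treewidth 2 and gonality at least $t$. In particular, if gonality is bounded by a function of treewidth on a subgraph-closed class, then it is bounded by a constant on that class.
\end{cor}

For minors we need four more families. Let $\sS_k$ consist of $k$ copies of $K_{2,k}$ sharing one pole. Let $\sP_k$ consist of $k$ copies of $K_{2,k}$ joined in series at their poles. Let $\sC_k$ consist of $k$ cycles of length $k$ joined in series, the two ends of each cycle being adjacent. Let $\sL_k$ be the \emph{ladder}, that is, the $2\times k$ grid. In Section \ref{minors} we answer Question \ref{q2}.

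\begin{thm}\label{classes}
Let $\mathcal G$ be a minor-closed class, and let $\gamma(n)$ be the maximum gonality of a connected graph in $\mathcal G$ with at most $n$ vertices.
\begin{enumerate}[(i)]
\item If $\mathcal G$ contains every $\sL_k$, then $\gamma(n)=\Theta(n)$.
\item Otherwise, if $\mathcal G$ contains every $\sC_k$ or every $\sP_k$, then $\gamma(n)=\Omega(n/\log^2n)$ and $\gamma(n)=o(n)$.
\item Otherwise, if $\mathcal G$ contains every $\sF_k$ or every $\sS_k$, then $\gamma(n)=\Omega(\sqrt n)$ and $\gamma(n)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$.
\item Otherwise, $\gamma(n)$ is bounded.
\end{enumerate}
\end{thm}

Several of the obstructions have been studied individually. Besides \cite{Hendrey}, chains of cycles appear in the work of Cools, Draisma, Payne and Robeva \cite{CDPR}. The role of torsion in chains was developed by Pflueger \cite{Pflueger} and by Pflueger and Solomon \cite{PS}. Multigraph versions of $\sS_k$ and $\sP_k$ are the banana stars and banana paths of Beougher et al.\ \cite{Banana}. Our lower bounds for fans, bouquets and chains are in the spirit of these papers. The main new point is the upper bound, which says that there are no other obstructions. Its proof uses the structure theorem of Huynh, Joret, Micek, Seweryn and Wollan \cite{HJMSW} for graphs with no long ladder. We move chips by rounding electrical potentials, an idea also used by Baker and Shokrieh \cite{BS}.

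We do not determine the exact growth rates in (ii) and (iii). Nor do we settle Baker's conjecture \cite{Baker} that graphs of genus $g$ have gonality at most $\lfloor (g+3)/2\rfloor$. Theorem \ref{classes} does imply it for all but finitely many graphs of minimum degree at least 3 that exclude a given ladder as a minor, since these have $g>n/2$.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. A block is a maximal 2-connected subgraph or a bridge. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $\one_S$ be the indicator function of $S$. The \emph{Laplacian} $Q=Q_G$ acts on real functions on $V(G)$ by
\[Qh(x):=\sum_{y\in N(x)}\bigl(h(x)-h(y)\bigr).\]
Let $G$ be connected. If $Qh\leq0$ outside a non-empty set $X$, then $h$ attains its maximum in $X$. This is the \emph{maximum principle}. We also have
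\begin{gather}
\text{if $h\geq h'$ and $h(x)=h'(x)$, then $Qh(x)\leq Qh'(x)$,}\label{touch}\\
|h(x)-h(y)|\leq\textstyle\sum_{z}\max\{Qh(z),0\}\quad\text{for every edge $xy$.}\label{slope}
\end{gather}
To see \eqref{slope} when $h(x)>h(y)$, sum $Qh$ over $\{z:h(z)\geq h(x)\}$.

A \emph{divisor} is an integer function $D$ on $V(G)$, thought of as a placement of chips. Its \emph{degree} is the sum of its values, and it is \emph{effective} if $D\geq0$. The divisors $D-Qh$, for integer functions $h$, are \emph{equivalent} to $D$. We say that $D$ \emph{reaches $v$ by $h$} if $h$ is an integer function and $D-Qh\geq\one_v$. The \emph{gonality} of $G$ is the least degree of an effective divisor that reaches every vertex. An effective divisor $D$ is \emph{$u$-reduced} if $D-Q\one_A$ is not effective for any non-empty $A\subseteq V(G)\setminus\{u\}$. Every effective divisor is equivalent to a $u$-reduced one \cite{BN}.

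\begin{lem}\label{reduced}
Suppose that $D$ is $u$-reduced, $h$ is an integer function and $D-Qh\geq0$. Then $\max_R h\leq\max_{N(R)}h$ for every non-empty $R\subseteq V(G)\setminus\{u\}$.
\end{lem}
\begin{proof}
Otherwise, let $A$ be the set of maximisers of $h$ in $R$. Every $x\in A$ has $D(x)\geq Qh(x)\geq|N(x)\setminus A|$, so $D-Q\one_A$ is effective.
\end{proof}

For $u\neq v$, let $\pi$ satisfy $Q\pi=\one_u-\one_v$. The \emph{unit current} from $u$ to $v$ has value $\pi(x)-\pi(y)$ on the directed edge $xy$. These values are rational and lie in $[-1,1]$, and $\pi(v)\leq\pi\leq\pi(u)$. The current is the unique unit flow from $u$ to $v$ that sums to zero around every cycle. It vanishes on blocks that do not lie between $u$ and $v$, and on every other block it is the unit current between the ends. Hence the torsion between $u$ and $v$ is the least common multiple of the torsions of the blocks between them. A $k$-theta has torsion at least $k$ between its poles, since each branch carries positive current. The torsion is exactly $j$ between the poles of $K_{2,j}$, and between adjacent vertices of a cycle of length $j$.

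Let $\td_2(G)$ be the least number of colours in a vertex colouring in which every connected subgraph without a cut vertex has a uniquely coloured vertex. The following is part of \cite[Theorem 1]{HJMSW}.

\begin{thm}[\cite{HJMSW}]\label{ladderthm}
For every $k$ there exists $t$ such that $\td_2(G)\leq t$ for every graph $G$ with no $\sL_k$ minor.
\end{thm}

This parameter is monotone under subgraphs, and $\td_2(G)\leq 1$ only if $G$ has no edges. If $\td_2(G)\leq t$, then every block $B$ has a vertex $x_B$ with $\td_2(B-x_B)\leq t-1$. By induction $\tw(G)<t$, and so $|E(G)|\leq t|G|$. The next two lemmas are standard.

\begin{lem}\label{starcomb}
For all $k,m\geq 3$ there exists $\Delta$ with the following property. If a vertex $x$ of $G$ has more than $\Delta$ neighbours in a connected subgraph $H$ of $G-x$, then $G$ contains a $k$-fan, or an $m$-theta with a pole in $H$.
\end{lem}
\begin{proof}
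Take a minimal tree in $H$ containing these neighbours. A vertex of degree at least $m$ in the tree gives the theta. If there is none and $\Delta$ is large, then some path in the tree has $k$ vertices, each of which is adjacent to $x$ or has degree at least 3 in the tree. This gives the fan.
\end{proof}

\begin{lem}\label{separator}
Suppose that $\tw(G)<t$ and the vertices of $G$ have non-negative weights with sum $n$. For every $W>0$ there is a set $S$ of at most $tn/W$ vertices such that every component of $G-S$ has weight at most $W$.
\end{lem}
\begin{proof}
In a rooted tree decomposition, choose a minimal rooted subtree whose bags cover weight more than $W$. Add its top bag to $S$, delete all vertices in its bags, and repeat.
\end{proof}

\section{Graphs of Treewidth 2 and High Gonality}\label{lower}

This section contains the lower bounds. Our tool for showing that a vertex is not reached is the following lemma.

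\begin{lem}\label{flat}
Let $G$ be connected, let $D$ be $u$-reduced, and let $D'=D-Qf$ be the equivalent $v$-reduced divisor. Let $(L,S,R)$ be a partition of $V(G)$ with no edge between $L$ and $R$, such that $u\notin R$, $v\notin L$ and $G[S]$ is connected. If $D'$ vanishes on $S$ and $f$ is constant on $S\cup(N(S)\cap R)$, then $D$ reaches no vertex of $S$.
\end{lem}
\begin{proof}
Let $E=D-Qh=D'-Q(h-f)$ be an equivalent effective divisor, and let $a$ maximise $h$ on $S$. By Lemma \ref{reduced}, we have $h\leq h(a)$ on $R$ and $h-f\leq(h-f)(a)$ on $L$. Thus $h-f\leq(h-f)(a)$ on all of $N(a)$, and so $0\leq E(a)=-Q(h-f)(a)\leq0$. Hence $E(a)=0$, and the neighbours of $a$ in $S$ are also maximisers. Since $G[S]$ is connected, $E$ vanishes on $S$.
\end{proof}

\begin{lem}\label{series}
Let $H_1,\dots,H_m$ be disjoint connected graphs, with distinct vertices $a_i,b_i$ in $H_i$. Form $G$ by identifying $b_i$ with $a_{i+1}$ for each $i<m$. If at least $p$ of the graphs $H_i$ have torsion at least $k$ between $a_i$ and $b_i$, then $\gon(G)\geq\min\{k,p/2\}$. In particular, every $k$-chain has gonality at least $k/2$.
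\end{lem}
\begin{proof}
Let $D$ be $a_1$-reduced of degree $d<\min\{k,p/2\}$, and let $D'=D-Qf$ be the equivalent $b_m$-reduced divisor. Since $2d<p$, some $H_i$ of torsion at least $k$ has no chip of $D$ or $D'$ outside $b_i$. Then $Q_{H_i}f=\mu(\one_{a_i}-\one_{b_i})$ for an integer $\mu$, which is a multiple of the torsion. Also $\mu$ is the sum of $D-D'$ over $V(H_1)\cup\dots\cup V(H_{i-1})\cup\{a_i\}$, so $|\mu|\leq d<k$. Thus $\mu=0$ and $f$ is constant on $H_i$. By Lemma \ref{flat} with $S:=\{a_i\}$, the divisor $D$ does not reach $a_i$.
\end{proof}

The argument for fans in the next lemma adapts the one in \cite{Hendrey} to subdivisions.

\begin{lem}\label{fanbouquet}
Every $k$-fan has gonality at least $\lfloor\sqrt k\rfloor$, and every $k$-bouquet has gonality at least $k$.
\end{lem}
\begin{proof}
Let $G$ be a $k$-fan, and let $z$ correspond to the universal vertex of $\sF_k$. Let $D$ be $z$-reduced of degree $d$, where $(d+1)^2\leq k$. There are $d+1$ disjoint connected sets in $G-z$, each containing at least $d+1$ neighbours of $z$. One such set $S$ has no chip. Suppose that $D$ reaches a vertex of $S$ by $h$. By Lemma \ref{reduced}, $h\leq h(z)$. If equality holds somewhere in $S$, then, since $Qh\leq 0$ on $S$, it holds on all of $S\cup N(S)$, and no chip enters $S$. So $h<h(z)$ on $S$. But then $Qh(z)\geq d+1>D(z)$, a contradiction.

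Now let $D$ be an effective divisor of degree less than $k$ on a $k$-bouquet. Some theta $T$, with cut vertex $a$ and other pole $b$, has no chip outside $a$. Suppose that $D$ reaches $b$ by $h$. Then $h$ is convex along each branch and $Qh(b)<0$. So $h$ decreases on the last edge of some branch directed from $a$ to $b$, and convexity gives $h(b)<h(a)$. By convexity again, $h$ decreases on the first edge of every branch. Hence $D-Qh$ has at least $k$ chips on $T-a$, a contradiction.
\end{proof}

\begin{lem}\label{linear}
There exists $\varepsilon>0$ such that, for all large $m$, some connected minor of a ladder has $4m+2$ vertices and gonality greater than $\varepsilon m$.
\end{lem}
\begin{proof}
For $y\in\{1,2,3\}^m$, let $G_y$ consist of edges $a_0b_0,\dots,a_mb_m$ and, for $1\leq i\leq m$, a path of length $4-y_i$ from $a_{i-1}$ to $a_i$ and a path of length $y_i$ from $b_{i-1}$ to $b_i$. This is a minor of $\sL_{3m+1}$. Let $Z_i$ be the 6-cycle through $a_{i-1},a_i,b_i,b_{i-1}$, and let $Z_0$ be empty. We count the vectors $y$ with $\gon(G_y)\leq d:=\lfloor\varepsilon m\rfloor$. Implied constants are absolute.

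For such $y$, let $D$ be an $a_0$-reduced divisor of degree at most $d$ that reaches every vertex. Let $D'=D-Qf$ be the equivalent $a_m$-reduced divisor. Let $p_i$ and $q_i$ be the drops of $f$ on the first edges of the paths from $a_{i-1}$ to $a_i$ and from $b_{i-1}$ to $b_i$. Put $p_i=q_i=0$ for $i\in\{0,m+1\}$, and $\mu_i:=p_i+q_i$. Let $c_i$ be the number of chips of $D+D'$ on $Z_{i-1}\cup Z_i$, so that $\sum c_i\leq6d$.

If $c_i=0$, then $f(a_{i-1})-f(b_{i-1})=p_{i-1}-p_i$ and $f(a_i)-f(b_i)=p_i-p_{i+1}$. Conservation of flow and summation around $Z_i$ give
\begin{equation}\label{rec}
\mu_{i-1}=\mu_i=\mu_{i+1},\qquad 6p_i=y_i\mu_i+p_{i-1}+p_{i+1}.
\end{equation}
In general these equations hold with error $O(c_i)$. Let $x_i$ be the distance from $p_i$ to the interval with endpoints $0$ and $\mu_i$. This interval contains $y_i\mu_i/4$, so $6x_i\leq x_{i-1}+x_{i+1}+O(c_i)$. Summing gives $\sum x_i=O(d)$.

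Call $i$ \emph{regular} if $c_i=x_{i-1}=x_i=x_{i+1}=0$. All but $O(d)$ indices are regular. If $i$ is regular then $\mu_i\neq0$, as otherwise $f$ is constant on $Z_i$ and Lemma \ref{flat} applies to $S:=\{a_{i-1},b_{i-1}\}$. Since $p_{i+1}/\mu_i\in[0,1]$, equation \eqref{rec} leaves at most two choices for $y_i$ once $p_{i-1}$, $p_i$ and $q_i$ are known.

List the vertices of $G_y$ as $a_0,b_0$, followed by the four new vertices of each $Z_i$ in cyclic order from $a_{i-1}$. Record $D$ and $D'$ as vectors indexed by this list. Also record $p_1$, which lies in $[-d,d]$ by \eqref{slope}, and the irregular indices with their values $y_i$. There are $\exp(O(\varepsilon\log(1/\varepsilon))m)$ possible records. The record and $y_1,\dots,y_{i-1}$ determine $p_j$ and $q_j$ for all $j\leq i$, by solving $Qf=D-D'$ from left to right. So each record arises from at most $2^m$ vectors $y$. For small $\varepsilon$ and large $m$ this accounts for fewer than $3^m$ vectors.
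\end{proof}

\section{Torsion and Unavoidable Subgraphs}\label{upper}

In this section we complete the proof of Theorem \ref{main}. In a graph with none of the three subgraphs, we find a bounded set of vertices whose removal leaves components built from boundedly many pieces of bounded torsion. Each piece behaves like a path along which chips travel in bundles of bounded size, so a bounded number of chips is enough.

Fix $k\geq3$. A block $B$ with ends $a$ and $b$ is \emph{tame} if every connected subgraph of $B$ of genus at most 2 that contains $a$ and $b$ has torsion dividing $k!$ between them. Otherwise it is \emph{wild}. Bridges are tame. We first show that these small subgraphs control the whole block.

\begin{lem}\label{tame}
There are integers $N=N(k)$ and $K=K(k,\Delta)$ such that the following hold for every 2-connected graph $B$ that is tame with ends $a$ and $b$.
\begin{enumerate}[(a)]
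\item Every cycle of $B$ contains at most $N$ vertices of degree at least 3.
\item If $B$ has maximum degree at most $\Delta$, then its torsion between $a$ and $b$ divides $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda:=4(k!)^2$. We claim that the ratio of the lengths of any two branches of a 3-theta $\Theta\subseteq B$ is a ratio of positive integers at most $\Lambda$.

By Menger's Theorem there are two disjoint paths from $\{a,b\}$ to $\Theta$, ending at $x$ and $y$, say. For a connected spanning subgraph $H$ of $\Theta$, let $i_H$ be the unit current from $x$ to $y$ in $H$. Adding the two paths to $H$ shows that $k!\,i_H$ is integral. The current $i_\Theta$ uses at least two branches, since a unit flow along part of one branch does not sum to zero around a cycle containing that branch. Let $e$ be an edge used by $i_\Theta$, and let $\alpha$ and $\beta$ be the lengths of the two branches avoiding $e$. Then $i_\Theta-i_{\Theta-e}$ is a circulation that is non-zero on $e$ and sums to zero around the cycle of $\Theta-e$. Direct all branches from the same pole. The values $j_1,j_2$ of the circulation on the two branches avoiding $e$ then satisfy $\alpha j_1=\beta j_2$ and $j_1+j_2\neq0$. They are multiples of $1/k!$ in $[-2,2]$, so $\alpha/\beta$ is a ratio of positive integers at most $2\cdot k!$. This applies to two of the three pairs of branches, and the claim follows.

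(a) Let $Z$ be an oriented cycle of length $\ell$. An \emph{ear} is a path with distinct ends in $Z$ and no other vertex or edge in $Z$. By the claim, the two arcs between the ends of an ear have length at least $\ell/(\Lambda+1)$, and at most $\Lambda^2$ arc lengths are possible. As $B$ is 2-connected, each $x\in V(Z)$ of degree at least 3 is joined by an ear $E_x$ to some vertex $x'$.

Suppose there are more than $N:=\Lambda^2(\Lambda+1)^2$ such vertices. Then there are two, $x$ and $y$, such that the forward arcs from $x$ to $x'$ and from $y$ to $y'$ have the same length $\lambda$, and the forward arc from $x$ to $y$ has length $\delta<\ell/(\Lambda+1)^2$. The vertices $x,y,x',y'$ are distinct and occur in this cyclic order. The ears $E_x$ and $E_y$ are disjoint, since $\delta$ is too small for there to be an ear from $x$ to $y$. So there is a 3-theta with poles $x$ and $y$. Its branches are the arc from $x$ to $y$, the ear $E_x$ together with the arc from $y$ to $x'$, and the ear $E_y$ together with the arc from $y'$ to $x$. The first has length $\delta$ and the second has length more than $\lambda-\delta>\Lambda\delta$. This contradicts the claim.

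(b) Any two vertices of $B$ lie on a common cycle. So, unless $B$ is a cycle, suppressing its vertices of degree 2 gives a multigraph of diameter at most $N$ and maximum degree at most $\Delta$. Hence the genus $g$ of $B$ is bounded in terms of $k$ and $\Delta$.

Extend an $a$--$b$ path $P$ to a spanning tree $T$, and let $Z_1,\dots,Z_g$ be the fundamental cycles. Regard $P$ and the $Z_i$ as unit flows, with the usual inner product. The unit current from $a$ to $b$ is $P+\sum_jx_jZ_j$, where $x$ is the unique solution of
\[\sum_{j=1}^g\frac{\langle Z_j,Z_i\rangle}{|Z_i|}\,x_j=-\frac{\langle P,Z_i\rangle}{|Z_i|}\qquad(1\leq i\leq g).\]
Two fundamental cycles that share an edge form a 3-theta. By the claim, the coefficients on the left therefore lie in a finite set depending only on $k$. The right side is the current through the non-tree edge in the graph $T\cup Z_i$, so it is a multiple of $1/k!$ in $[-1,1]$. Thus only finitely many systems occur, and we let $K$ be a common denominator for their solutions.
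\end{proof}

\begin{lem}\label{wild}
Let $G$ contain no $k$-chain. Then, in every connected subgraph of $G$, fewer than $k$ of the blocks between any two vertices are wild. Moreover $\td_2(G)$ is bounded in terms of $k$.
\end{lem}
\begin{proof}
A wild block has a subgraph of genus at most 2 whose torsion does not divide $k!$. Some block of this subgraph then has torsion greater than $k$, and is joined to the two ends by disjoint paths. So $k$ wild blocks in series contain a $k$-chain.

Ladders have maximum degree at most 3, so a ladder minor gives a subdivided ladder. By Lemma \ref{tame}(a), a subdivision of $\sL_{N+3}$ is wild for any choice of ends. A subdivision of $\sL_{k(N+3)}$ contains $k$ of these in series. Hence $G$ has no $\sL_{k(N+3)}$ minor, and Theorem \ref{ladderthm} applies.
\end{proof}

To use Lemma \ref{tame}(b) we must remove the vertices that have large degree within a block.

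\begin{lem}\label{hubs}
There exists $\Delta=\Delta(k)$ with the following property. Every connected graph $G$ with no $k$-fan, $k$-bouquet or $k$-chain has a non-empty set $X$ of at most $2k^4$ vertices such that each vertex $x$ of $G$ has at most $\Delta$ neighbours in each connected subgraph of $G-(X\cup\{x\})$.
\end{lem}
\begin{proof}
Let $s:=k^2$ and $m:=2s+3ks(k+2)+k+2$. Let $X$ be the set of poles of $m$-thetas in $G$, or any single vertex if there are none. Lemma \ref{starcomb} provides $\Delta$. Suppose that $|X|>2s^2$. The graph on $X$ that joins the two poles of each $m$-theta has no isolated vertex, so it contains a star or a matching with $s$ edges. Let $\Theta_1,\dots,\Theta_s$ be corresponding $m$-thetas.

A path of $G$ meets the interiors of fewer than $3k$ branches of $\Theta_i$. Indeed, deleting the poles of $\Theta_i$ leaves at most three subpaths. If one of them met $k$ branches, then following those branches from one pole until they first hit the subpath would give a $k$-fan. By the choice of $m$, we can therefore successively choose $(k+2)$-thetas $T_i\subseteq\Theta_i$ whose branch interiors avoid the poles of $\Theta_1,\dots,\Theta_s$ and all earlier $T_j$. In the case of a star, their union contains a $k$-bouquet.

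In the case of a matching, the $T_i$ are disjoint. Extend their union to a connected subgraph whose other blocks are bridges, and fix a vertex $q$ in it. Let $e_i$ be the vertex of $T_i$ nearest to $q$ in this subgraph. Write $T_i\prec T_j$ if $T_i$ lies between $q$ and $e_j$. This partial order has $k$ elements that are pairwise incomparable or pairwise comparable.

If they are incomparable, join $q$ to their vertices $e_i$ by a tree that meets them nowhere else. Join each $e_i$ to a pole along one branch, and keep $k$ other branches. This gives a $k$-bouquet. If they are comparable, then they all lie between $q$ and a vertex of the last one. In each, join the two ends to different poles by disjoint paths within at most two branches, and keep $k$ other branches. This gives a $k$-chain. Both outcomes are contradictions.
\end{proof}

Let $H$ be connected and let $Y\subseteq V(H)$. A \emph{$K$-frame} of $H$ on $Y$ is a partition of $E(H)$ into connected subgraphs, called \emph{links}, which meet only in $Y$, such that each link contains exactly two vertices of $Y$ and has torsion dividing $K$ between them.

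\begin{lem}\label{frame}
Let $H$ be a connected graph with $\td_2(H)\leq t$ and no $k$-chain, in which every 2-connected subgraph has maximum degree at most $\Delta$. Let $K$ be as in Lemma \ref{tame}. For every non-empty $Y_0\subseteq V(H)$, there is a $K$-frame of $H$ on a superset of $Y_0$ with at most $c|Y_0|$ links, where $c$ depends only on $t$, $k$ and $\Delta$.
\end{lem}
\begin{proof}
We use induction on $t$. A single vertex needs no links, so assume that $|H|\geq2$. It suffices to treat $|Y_0|\in\{2,3\}$. Indeed, further vertices can be added one at a time, by replacing the link that contains the new vertex with a frame of that link.

Let $H_0$ be the union of the blocks that lie between two vertices of $Y_0$. Each component of $H-E(H_0)$ meets $H_0$ in one vertex, and can be added to a link without changing its torsion. So we only need a frame of $H_0$.

Call a vertex of a block of $H_0$ a \emph{port} if it lies in $Y_0$ or in another block of $H_0$. Every block has two ports, except for at most one block with three. Call a block \emph{special} if it has three ports, or is wild with its two ports as ends. By Lemma \ref{wild} there are at most $3k$ special blocks. Let $Y_1$ consist of $Y_0$, the ports of the special blocks, and the vertex lying in three blocks of $H_0$ if there is one. Then $|Y_1|\leq9k+4$. The other blocks form fewer than $|Y_1|$ series of tame blocks, each meeting $Y_1$ in exactly its two ends. By Lemma \ref{tame}(b), each series can be taken as a link.

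A special block $B$ is 2-connected. Take each of the at most $\Delta$ edges of $B$ at $x_B$ as a link. Apply induction to the connected graph $B-x_B$, prescribing the neighbours of $x_B$ and the remaining ports, at most $\Delta+3$ vertices in all. The total number of links is bounded in terms of $t$, $k$ and $\Delta$.
\end{proof}

The next lemma turns a frame into a way of moving chips. Its bound does not depend on the sizes of the links.

\begin{lem}\label{deliver}
Suppose that $H$ has a $K$-frame on $Y$ with $p$ links, where $K$ is any positive integer. Let $\emptyset\neq X\subseteq Y$ and $v\in Y\setminus X$. Then there is an integer function $h\leq0$ that vanishes on $X$, such that $Qh\leq-\one_v$ outside $X$, $Qh\geq0$ on $X$, and $\sum_{x\in X}Qh(x)\leq6Kp$.
\end{lem}
\begin{proof}
For each link $P$, with vertices $a,b\in Y$, choose an integer function $\varphi_P$ with $Q_P\varphi_P=K(\one_a-\one_b)$ and $\varphi_P(b)=0$. Put $L_P:=\varphi_P(a)\geq1$. Form a weighted multigraph on $Y$ with an edge $ab$ of weight $K/L_P$ for each link. Let $Q^*$ be its weighted Laplacian, and let $d(y)$ be the number of links at $y$. This multigraph is connected, so there is a real function $\pi$ on $Y$ with $\pi=0$ on $X$ and $Q^*\pi(y)=-3Kd(y)$ for $y\notin X$.

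Put $h:=\lfloor\pi\rfloor$ on $Y$. For a link $P$ as above, write $h(a)-h(b)=mL_P+s$ with integers $m$ and $0\leq s<L_P$. Extend $h$ to $P$ as a constant plus
\[m\varphi_P+\max\{\varphi_P,\,L_P-s\}.\]
By \eqref{touch}, we have $Q_Ph\leq0$ outside $\{a,b\}$, while $Q_Ph(a)\leq(m+1)K$ and $Q_Ph(b)\leq-mK$. So whenever $\{y,z\}=\{a,b\}$,
\[Q_Ph(y)\leq\frac{K}{L_P}\bigl(h(y)-h(z)\bigr)+K\leq\frac K{L_P}\bigl(\pi(y)-\pi(z)\bigr)+2K.\]
Summing over links gives $Qh(y)\leq Q^*\pi(y)+2Kd(y)$ on $Y$. Hence $Qh\leq-1$ on $Y\setminus X$, and
\[\sum_{x\in X}Qh(x)\leq3K\sum_{y\in Y\setminus X}d(y)+2K\sum_{x\in X}d(x)\leq6Kp.\]
The maximum principle gives $h\leq0$, and so $Qh\geq0$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds are in Lemmas \ref{series} and \ref{fanbouquet}. Let $G$ be connected with no $k$-fan, $k$-bouquet or $k$-chain. By Lemma \ref{wild}, $\td_2(G)$ is bounded. Take $X$ and $\Delta$ from Lemma \ref{hubs}, and let $v$ be a vertex in a component $C$ of $G-X$. There are at most $\Delta|X|$ edges between $C$ and $X$. Every 2-connected subgraph $B$ of $C$ has maximum degree at most $\Delta$, since $B-x$ is connected for each vertex $x$.

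Apply Lemma \ref{frame} to $C$, with $Y_0$ consisting of $v$ and the neighbours of $X$ in $C$. Add each edge between $C$ and $X$ as a further link. This gives a $K$-frame with at most $p$ links, where $K$ and $p$ depend only on $k$. Take $h$ from Lemma \ref{deliver}, vanishing on the vertices of $X$ in this frame, and extend it by zero to $G$. Then $6Kp\,\one_X$ reaches $v$ by $h$. This divisor does not depend on $v$, and it has a chip on each vertex of $X$. Hence $\gon(G)\leq12Kpk^4$.
\end{proof}

\section{Gonality in Minor-Closed Classes}\label{minors}

We now prove Theorem \ref{classes}. The first lemma explains the role of $\sC_k$ and $\sP_k$.

\begin{lem}\label{bigblocks}
For every $k\geq3$ there exists $a\geq 2$ such that, in every connected graph with no $\sC_k$ minor and no $\sP_k$ minor, fewer than $2k$ of the blocks between any two vertices have more than $a$ vertices.
\end{lem}
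\begin{proof}
A 2-connected graph with no cycle of length at least $2k$ has diameter less than $k$. If it is large, then it has a vertex of large degree. It has no $2k$-fan, so it contains a $(k+3)$-theta by Lemma \ref{starcomb}.

Thus every large block contains a long cycle or a $(k+3)$-theta, and we join the ends of the block to it by two disjoint paths. A long cycle contracts to a cycle of length $k$ on which the ends are adjacent. In a theta we use at most two branches to reach the poles, and discard at most one branch of length 1. What remains contracts to $K_{2,k}$ with the ends as poles. Among $2k$ large blocks in series, some $k$ are of the same type, and these give a $\sC_k$ or $\sP_k$ minor.
\end{proof}

For sublinear bounds we need to reach each vertex by a function with small support and small values. For $a\geq2$, let $K_a$ be a common multiple of all torsions in connected graphs with at most $a$ vertices. We write $\|h\|:=\sum_x|h(x)|$.

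\begin{lem}\label{local}
Let $H$ be connected, and let $D_0(y)$ be the number of edges at $y$ that lie in blocks with more than $a$ vertices. Let $C\subsetneq V(H)$ induce a connected subgraph, and let $v\in C$. Then $D_0+K_a\one_{N(C)}$ reaches $v$ by a function $h$ that vanishes outside $C$ and satisfies $-K_a|C|\leq h\leq0$.
\end{lem}
\begin{proof}
For $s\in N(C)$, let $\pi_s$ satisfy $Q\pi_s=K_a(\one_s-\one_v)$ and $\pi_s(s)=0$, and put $h_s:=\lfloor\pi_s\rfloor$. The distance from $s$ to $v$ is at most $|C|$, so $-K_a|C|\leq h_s\leq0$. Across an edge of a block with at most $a$ vertices, $\pi_s$ changes by an integer, and rounding has no effect. Hence $Qh_s\leq D_0+K_a(\one_s-\one_v)$.

Put $h:=\max_sh_s$ on $C$ and $h:=0$ elsewhere. Then $h\geq h_s$ for all $s$. Equality holds at $s$, and at each vertex of $C$ it holds for some $s$. By \eqref{touch}, $Qh\leq D_0+K_a\one_{N(C)}-\one_v$ on $C\cup N(C)$. Elsewhere $Qh=0$.
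\end{proof}

\begin{lem}\label{sublinear}
For fixed $t$, connected $n$-vertex graphs $G$ with $\td_2(G)\leq t$ have gonality $o(n)$.
\end{lem}
\begin{proof}
Let $\mathcal B$ consist of the blocks of $G$ and, recursively, the blocks of $B-x_B$ for each $B\in\mathcal B$. The recursion has at most $t$ levels, and the members on one level are edge-disjoint. So $\sum_{B\in\mathcal B}|E(B)|\leq t^2n$.

Fix $\varepsilon>0$. For $a\geq2$ let $W_a:=\lceil K_a/\varepsilon\rceil$. Fix an increasing sequence of integers, starting at 2, in which the term following $a$ is at least $K_aW_a^2/\varepsilon$. Among the first $\lceil t^2/\varepsilon\rceil$ pairs of consecutive terms, there is a pair $a<b$ such that the members of $\mathcal B$ with $a<|B|\leq b$ have at most $\varepsilon n$ edges in total. Write $K:=K_a$ and $W:=W_a$. These are bounded in terms of $t$ and $\varepsilon$, so we may assume that $n>W$.

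Let $X:=\{x_B:B\in\mathcal B,\ |B|>b\}$, so $|X|\leq t^2n/b$. Following the recursion shows that every block of $G-X$ lies in a member of $\mathcal B$ with at most $b$ vertices. Hence the divisor $D_0$ of Lemma \ref{local}, taken over all components of $G-X$, has degree at most $2\varepsilon n$. By Lemma \ref{separator}, there is a set $S\subseteq V(G-X)$ of size at most $tn/W$ such that each component of $G-X-S$ has at most $W$ vertices. The divisor
\[D:=D_0+K\one_S+KW^2\one_X\]
has degree at most $(2+t+t^2)\varepsilon n$.

Let $v$ lie in a component $C$ of $G-X-S$, and let $H$ be the component of $G-X$ containing $C$. If $H=C$, add to $H$ one edge from $C$ to $X$, which is then a bridge. Take $h$ from Lemma \ref{local} and extend it by zero. Since $h\leq0$, the other edges between $X$ and $C$ only move chips into $C$. Each vertex of $X$ loses at most $\|h\|\leq KW^2$ chips. So $D$ reaches $v$.
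\end{proof}

To save a power of $n$ we use a recursive description. Fix $a\geq 2$, and call a connected graph \emph{thin} if each of its blocks has at most $a$ vertices. Thin graphs, including the one-vertex graph, have \emph{height} 1. A connected graph $G$ has height at most $i+1$ if it has a thin induced subgraph $T$ such that every component of $G-V(T)$ has height at most $i$ and exactly one neighbour in $T$.

\begin{lem}\label{height}
Let $a$ be as in Lemma \ref{bigblocks}. Every connected graph $G$ with $\td_2(G)\leq t$, no $\sC_k$ minor and no $\sP_k$ minor has height bounded in terms of $t$ and $k$.
\end{lem}
\begin{proof}
Suppose that a graph has a connected induced subgraph $H$ of height at most $i$, and that each component outside $H$ has height at most $j$ and exactly one neighbour in $H$. Then the graph has height at most $i+j$. This follows by induction on $i$, using the same thin subgraph as for $H$.

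We find a bound $d_t$ by induction on $t$, with $d_1=1$. For every block $B$ of $G$ and every $x\in V(B)$, the graph $B-x$ has height at most $d_{t-1}+1$. If $x=x_B$ this is immediate, and otherwise we take $T$ to be the vertex $x_B$.

Fix a vertex $q$, and call a block \emph{large} if it has more than $a$ vertices. Let $G_j$ consist of $q$ and each block $B$ for which at most $j$ large blocks occur from $q$ up to and including $B$. Then $G_0$ is thin, and $G_{2k}=G$ by Lemma \ref{bigblocks}. We obtain $G_j$ from $G_{j-1}$ by attaching large blocks at single vertices, and then attaching thin graphs at single vertices. So we may take $d_t:=1+2k(d_{t-1}+2)$.
\end{proof}

\begin{lem}\label{power}
For every $i$ there exists $c=c(i,a)$ with the following property. Let $\lambda\geq2$ be an integer, and let $G$ have height at most $i$ and $n>\lambda^c$ vertices. Then some effective divisor of degree at most $n/\lambda$ reaches each vertex by a function $h\leq0$ with $\|h\|\leq\lambda^c$. In particular, $\gon(G)=O(n^{1-1/c})$.
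\end{lem}
\begin{proof}
We use induction on $i$. Let $T$ be as in the definition of height, with $T=G$ if $i=1$. For each component $C$ of $G-V(T)$, let $x_C$ be its neighbour in $T$. We claim that there is a positive integer $m=\lambda^{O(1)}$, and for each $C$ an effective divisor $D_C$ on $C$ of degree at most $|C|/(2\lambda)$, with the following property. The divisor $D_C+m\one_{x_C}$ reaches each $v\in V(C)$ by a function $h'\leq0$ that vanishes outside $C$ and has $\|h'\|\leq m$.

If $|C|>(2\lambda)^{c(i-1,a)}$, apply induction to $C$ with parameter $2\lambda$. The edges at $x_C$ only move chips into $C$, and $x_C$ loses at most $\|h'\|$ chips. Otherwise put $D_C:=0$, and apply Lemma \ref{deliver} to $G[V(C)\cup\{x_C\}]$ with $X:=\{x_C\}$, $K:=1$ and every edge a link. By \eqref{slope} we have $\|h'\|=O(|C|^4)$. This proves the claim.

Give each $x\in V(T)$ the weight $1+\sum_{C:\,x_C=x}|C|$, and let $W:=2\lambda aK_am$. Since $\tw(T)<a$, Lemma \ref{separator} gives a set $S\subseteq V(T)$ of size at most $an/W$ such that each component of $T-S$ has weight at most $W$. If $c$ is large then $n>W$, so $S\neq\emptyset$. The divisor
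\[D:=K_am\one_S+\sum_CD_C\]
has degree at most $n/\lambda$.

Given $v$, let $x:=x_C$ if $v\in V(C)$. If $v\in V(T)$, let $x:=v$ and $h':=0$. If $x\in S$, put $h'':=0$. Otherwise apply Lemma \ref{local} in $T$, where $D_0=0$, to reach $x$ within its component of $T-S$. Multiply the resulting function by $m$, and extend it to a function $h''$ on $G$ that is constant on each $V(C)\cup\{x_C\}$. In both cases $D-Qh''\geq m\one_x+\sum_CD_C$ and $\|h''\|\leq mK_aW^2$. So $D$ reaches $v$ by $h'+h''$, and $\|h'+h''\|\leq\lambda^c$ if $c$ is large.

For the last assertion, take $\lambda:=\lceil n^{1/c}\rceil-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
Each of the five families is increasing in the minor order. So we may fix $k\geq3$ such that $\mathcal G$ excludes the $k$th member of every family that it does not contain entirely.

(i) One chip on each vertex gives $\gamma(n)\leq n$, and Lemma \ref{linear} gives the lower bound. In the remaining cases $\td_2$ is bounded on $\mathcal G$, by Theorem \ref{ladderthm}.

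(ii) The upper bound is Lemma \ref{sublinear}. Let $\ell:=\lceil\log_2n\rceil$. Join in series either cycles of lengths $3,\dots,\ell$ with adjacent ends, or the graphs $K_{2,3},\dots,K_{2,\ell}$ at their poles, according to which family $\mathcal G$ contains. The result has $O(\log^2n)$ vertices. For $\ell\geq7$ its torsion is $\operatorname{lcm}(1,\dots,\ell)$, which is at least $2^\ell\geq n$ by \cite{Nair}. A series of $\Theta(n/\log^2n)$ copies of this graph has at most $n$ vertices and belongs to $\mathcal G$. By Lemma \ref{series} its gonality is $\Omega(n/\log^2n)$.

(iii) The upper bound follows from Lemmas \ref{height} and \ref{power}. The lower bound follows from Lemma \ref{fanbouquet}, since $|\sF_j|=j+1$ and $|\sS_j|=j^2+j+1$.

(iv) Suppose that $\gamma$ is unbounded. By Theorem \ref{main}, $\mathcal G$ contains a $j$-fan, a $j$-bouquet or a $j$-chain with $j$ arbitrarily large. A $j$-fan has an $\sF_k$ minor. Contracting the bridges of a $j$-bouquet shows that it has an $\sS_k$ minor. A $j$-chain has $j$ blocks in series, each of torsion at least $j$. If $a$ is as in Lemma \ref{bigblocks} and $j>\max\{2k,K_a\}$, then each of these blocks has more than $a$ vertices, so the chain has a $\sC_k$ or $\sP_k$ minor. Each case contradicts the choice of $k$.
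\end{proof}

\end{document}
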